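\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\cal R}}
\newcommand{\F}{{\cal F}}
\newcommand{\id}{{\rm id}}

\begin{document}

\begin{center}
{\LARGE\bf The Null-plane Universal $R$-matrix}\\[2mm]
{\LARGE\bf from a Single Commutator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
The deformation parameter of the null-plane quantum (3+1) Poincar\'e
algebra is given a weight under the longitudinal boost. As a result, the
intertwining property of the factorized universal $R$-matrix of
Ballesteros, Herranz and Pere\~na has to be checked for one generator
only, where it reduces to one commutator. The quasitriangularity
identities and the quantum Yang--Baxter equation follow from the same
weight argument. Finally, the twist and the classical basis are recovered
for all ten generators.
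\end{abstract}


\section{Introduction}

The null-plane deformation of the (3+1) Poincar\'e algebra was introduced
in \cite{null}, and Ballesteros, Herranz and Pere\~na found its universal
$R$-matrix in \cite{BHP}. They computed the universal $T$-matrix of a Hopf
subalgebra with six generators, determined the dual Hopf algebra and mapped
it back onto the subalgebra. The other four generators were left to a
separate computation, which is indicated but not displayed there. The
purpose of this letter is to give a short and complete proof of their
theorem.

The closest later work is that of Mudrov \cite{Mud}, who showed that this
$R$-matrix comes from a twist of the same subalgebra. The twist was
generalized in \cite{Mudb}, and a short proof of the twist equation for
extended Jordanian twists was given in \cite{KLM}. A twist immediately
provides an $R$-matrix for the twisted enveloping algebra. To reach the
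theorem of \cite{BHP} in this way, one must still identify that Hopf
algebra with the null-plane one, also outside the subalgebra. The twisted
coproducts of all the generators were calculated in \cite{BP} and matched
with the light-like $\kappa$-Poincar\'e algebra, which is related to the
null-plane algebra by a non-linear isomorphism \cite{Prz}. Our proof needs
neither the $T$-matrix, nor the twist equation, nor a change of basis.

Let us recall the Hopf algebra $U=U_z{\cal P}(3+1)$ in the basis of
\cite{BHP}. It is topologically generated over $\mathbb{C}[[z]]$ by
$P_\pm$, $P_i$, $E_i$, $F_i$, $K_3$, $J_3$ $(i=1,2)$. Repeated indices
$i,j$ are summed, and $\varepsilon_{ij}$ is antisymmetric with
$\varepsilon_{12}=1$. The coproduct is
\begin{equation}\label{cop}
\begin{aligned}
&\Delta(X)=1\otimes X+X\otimes 1,\qquad X\in\{P_+,E_i,J_3\},\\
&\Delta(Y)=1\otimes Y+Y\otimes e^{2zP_+},\qquad Y\in\{P_-,P_i\},\\
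&\Delta(F_i)=1\otimes F_i+F_i\otimes e^{2zP_+}
 -2z\,(P_-\otimes E_i+\varepsilon_{ij}P_j\otimes J_3)(1\otimes e^{2zP_+}),\\
&\Delta(K_3)=1\otimes K_3+K_3\otimes e^{2zP_+}-2zP_i\otimes E_ie^{2zP_+},
\end{aligned}
\end{equation}
and the non-zero commutators are
\begin{equation}\label{rel}
\begin{aligned}
&[K_3,P_+]=\frac{e^{2zP_+}-1}{2z},&\quad&[K_3,P_-]=-P_--zP_1^2-zP_2^2,\\
&[K_3,E_i]=E_ie^{2zP_+},&&[K_3,F_i]=-F_i-2zK_3P_i,\\
&[E_i,P_j]=\delta_{ij}\frac{e^{2zP_+}-1}{2z},&&
 [F_i,P_j]=\delta_{ij}(P_-+zP_1^2+zP_2^2),\\
&[E_i,F_j]=\delta_{ij}K_3+\varepsilon_{ij}J_3e^{2zP_+},&&
 [F_1,F_2]=2z(P_1F_2-P_2F_1),\\
&[P_+,F_i]=[P_-,E_i]=-P_i,&&
 [J_3,X_i]=-\varepsilon_{ij}X_j\quad(X=P,E,F).
\end{aligned}
\end{equation}
As usual, $U$ and its tensor powers over $\mathbb{C}[[z]]$ are taken
$z$-adically complete and separated. The Hopf algebra is our starting
point, exactly as in \cite{BHP}: $\Delta$ is a coassociative algebra
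homomorphism. The counit and the antipode play no role below.

The theorem to be proved is that
\begin{equation}\label{R}
\R=e^{2zE_2\otimes P_2}\,e^{2zE_1\otimes P_1}\,e^{-2zP_+\otimes K_3}\,
   e^{2zK_3\otimes P_+}\,e^{-2zP_1\otimes E_1}\,e^{-2zP_2\otimes E_2}
\end{equation}
is a universal $R$-matrix for $U$. That is, with $\sigma$ the flip of the
two tensor factors,
\begin{gather}
\R\,\Delta(X)\,\R^{-1}=\sigma\circ\Delta(X)\qquad\mbox{for all }X\in U,
\label{int}\\
(\Delta\otimes\id)\R=\R_{13}\R_{23},\qquad
(\id\otimes\Delta)\R=\R_{13}\R_{12},\label{hex}\\
\R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12},\qquad
\R_{21}\R=1\otimes1.\label{ybe}
\end{gather}

The idea is to measure boost weights in two ways. The structure
(\ref{cop})--(\ref{rel}) is homogeneous when $z$ has weight $-1$, whereas
the commutator with $K_3$ does not see $z$ at all. The two measurements
therefore differ by $n$ on a term of order $z^n$, and this rules out a
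first non-zero error term in (\ref{int}) once (\ref{int}) holds for $K_3$.
Deducing Yang--Baxter or cocycle identities from the uniqueness of the
solution of a linear equation is a familiar strategy \cite{Jim,KT,ABRR},
and we borrow it for (\ref{hex}). The reduction of the whole problem to the
single generator $K_3$ is, to our knowledge, new.


\section{Boost weights for $U_z{\cal P}(3+1)$}

Let us assign the weights
\begin{equation}\label{w}
\begin{array}{c|ccc}
 X & P_+,\ E_i & P_i,\ K_3,\ J_3 & P_-,\ F_i,\ z\\ \hline
 w(X) & 1 & 0 & -1
\end{array}
\end{equation}
Since $zP_+$ has weight zero, one sees by inspection that every formula in
(\ref{cop}) and (\ref{rel}) is homogeneous. Hence $\partial X=w(X)X$, for
$X$ in (\ref{w}), defines a continuous $\mathbb{C}$-linear derivation of
$U$. It extends to $U^{\otimes m}$ by the Leibniz rule, and it commutes
with $\Delta$ and $\sigma$. We say that $Y$ has weight $w$ if
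$\partial Y=wY$.

Let $K^{(m)}\in U^{\otimes m}$ be the sum of the $m$ copies of $K_3$, so
that $K^{(2)}=K_3\otimes1+1\otimes K_3$. By (\ref{rel}), each of the ten
generators satisfies $[K_3,X]\equiv w(X)X$ modulo $z$. The derivations
$[K^{(m)},\,\cdot\,]$ and $\partial$ both preserve $zU^{\otimes m}$, and
they agree modulo $z$ on generators. Thus
\begin{equation}\label{cl}
[K^{(m)},V]\equiv\partial V\pmod z\qquad\mbox{for all }V\in U^{\otimes m}.
\end{equation}
Now let $L,L'\in U^{\otimes m}$ both be congruent to $K^{(m)}$ modulo $z$,
and let $Y=z^nV$. Then $L'Y-YL\equiv z^n\partial V$ modulo $z^{n+1}$ by
(\ref{cl}), while $\partial Y=z^n\partial V-nY$. Subtracting, we get
\begin{equation}\label{key}
L'Y-YL-\partial Y\equiv nY\pmod{z^{n+1}}\qquad
\mbox{for all }Y\in z^nU^{\otimes m}.
\end{equation}
This congruence has two consequences.

\medskip\noindent
(i) {\em A solution $Y$ of $L'Y-YL=\partial Y$ is determined by its class
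modulo $z$. In particular, at most one element $G\equiv1\pmod z$ of weight
zero satisfies $GLG^{-1}=L'$.}

\smallskip
Indeed, by (\ref{key}) a solution divisible by $z^n$, with $n\geq1$, is
divisible by $z^{n+1}$. The difference of two solutions that agree modulo
$z$ is therefore zero.

\medskip\noindent
(ii) {\em Let $\phi,\psi:U\to U^{\otimes2}$ be $\mathbb{C}[[z]]$-algebra
homomorphisms that commute with $\partial$ and agree modulo $z$. If
$\phi(K_3)=\psi(K_3)\equiv K^{(2)}\pmod z$, then $\phi=\psi$.}

\smallskip
To see this, put $L=\phi(K_3)=\psi(K_3)$ and $d=\phi-\psi$. Suppose that
$d(U)\subset z^nU^{\otimes2}$ for some $n\geq1$, as is the case for $n=1$.
Given $X\in U$, by (\ref{cl}) we can write $[K_3,X]-\partial X=zX'$ with
$X'\in U$. Applying $\phi$ and $\psi$ and subtracting gives
\begin{equation}
[L,d(X)]-\partial\, d(X)=z\,d(X')\equiv0\pmod{z^{n+1}}.
\end{equation}
By (\ref{key}) the left-hand side is congruent to $n\,d(X)$. Hence
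$d(U)\subset z^{n+1}U^{\otimes2}$, and $d=0$ by induction.


\section{Universal $R$-matrix}

The generators $P_1,P_2,K_3$ commute with one another, and so do
$E_1,E_2,P_+$. As noted in \cite{BHP}, the six exponentials in (\ref{R})
can then be collected into two:
\begin{equation}\label{F}
\R=\F_{21}\F^{-1},\qquad \F=e^B,\qquad
B=2z\,(P_i\otimes E_i-K_3\otimes P_+).
\end{equation}
This shows that $\R_{21}\R=1\otimes1$. It also shows that $\F$ and $\R$
have weight zero and are congruent to $1\otimes1$ modulo $z$.

The one commutator that we have to compute is the following (it is a
special case of a calculation in \cite{Mud}):
\begin{equation}\label{one}
\begin{aligned}
[B,K^{(2)}]&=2z\,\bigl(P_i\otimes[E_i,K_3]-K_3\otimes[P_+,K_3]\bigr)\\
&=-2zP_i\otimes E_ie^{2zP_+}+K_3\otimes(e^{2zP_+}-1)
 =\Delta(K_3)-K^{(2)}.
\end{aligned}
\end{equation}
The result involves only $P_i,K_3$ in the first factor and only $E_i,P_+$
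in the second, so it commutes with $B$. The series for $e^BK^{(2)}e^{-B}$
thus stops after two terms, and we obtain
\begin{equation}\label{FK}
\F K^{(2)}\F^{-1}=\Delta(K_3),\qquad
\F_{21}K^{(2)}\F_{21}^{-1}=\sigma\circ\Delta(K_3),
\end{equation}
the second equation being the flip of the first. Together they give
(\ref{int}) for $X=K_3$.

Consider now the homomorphisms $\phi=\R\,\Delta(\cdot)\,\R^{-1}$ and
$\psi=\sigma\circ\Delta$. They commute with $\partial$, because $\R$ has
weight zero. They agree modulo $z$, because all the generators are
primitive modulo $z$. They have just been shown to agree on $K_3$. By (ii)
they are equal, which proves (\ref{int}) for every $X\in U$.

For (\ref{hex}), write
$(\Delta\otimes\id)\Delta(K_3)=(\id\otimes\Delta)\Delta(K_3)
=\sum k_{(1)}\otimes k_{(2)}\otimes k_{(3)}$ and set
\begin{equation}
L_{abc}=\sum k_{(a)}\otimes k_{(b)}\otimes k_{(c)}
\end{equation}
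for each permutation $abc$ of $123$. All these elements are congruent to
$K^{(3)}$ modulo $z$. By (\ref{int}), conjugation by $\R_{pq}$ exchanges
the entries in positions $p$ and $q$ whenever these are $k_{(a)}$ and
$k_{(a+1)}$, in this order. So we have the conjugations
\begin{equation}\label{chain}
L_{123}\xrightarrow{\ \R_{23}\ }L_{132}\xrightarrow{\ \R_{13}\ }L_{231},
\qquad
L_{123}\xrightarrow{\ \R_{12}\ }L_{213}\xrightarrow{\ \R_{13}\ }L_{312}.
\end{equation}
On the other hand, applying $\Delta\otimes\id$ and $\id\otimes\Delta$ to
(\ref{int}) with $X=K_3$ gives
\begin{equation}\label{direct}
L_{123}\xrightarrow{\ (\Delta\otimes\id)\R\ }L_{231},\qquad
L_{123}\xrightarrow{\ (\id\otimes\Delta)\R\ }L_{312}.
\end{equation}
Every conjugating element in (\ref{chain}) and (\ref{direct}) has weight
zero and is congruent to $1$ modulo $z$. Hence (i) yields both identities
(\ref{hex}). The quantum Yang--Baxter equation follows in the usual way:
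\begin{equation}
\R_{12}\R_{13}\R_{23}=\R_{12}\,(\Delta\otimes\id)(\R)
=(\sigma\circ\Delta\otimes\id)(\R)\,\R_{12}=\R_{23}\R_{13}\R_{12}.
\end{equation}

This completes the proof that {\em the element (\ref{R}) is a triangular
universal $R$-matrix for the whole null-plane quantum Poincar\'e algebra}.
By (i), it is moreover the only element of weight zero, congruent to
$1\otimes1$ modulo $z$, that satisfies (\ref{int}) for $X=K_3$. Note that
the coproducts of the nine generators other than $K_3$ have entered only
through their weights and their classical limits. With $J_3$ and the
transverse index $2$ omitted, the same lines prove the (2+1) result of
\cite{poin}.


\section{Null-plane twist and classical basis}

This section is not needed for the theorem. It shows that the twist
description of $U$ \cite{Mud,KLM,BP} also follows from (i) and (\ref{FK}).

First, by (\ref{FK}) and coassociativity, both sides of
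\begin{equation}\label{tw}
(\Delta\otimes\id)(\F)\,\F_{12}=(\id\otimes\Delta)(\F)\,\F_{23}
\end{equation}
conjugate $K^{(3)}$ into $L_{123}$. They have weight zero and are congruent
to $1$ modulo $z$, so the twist equation (\ref{tw}) holds by (i).

Next, let us define
\begin{equation}\label{hat}
\begin{aligned}
&\hat P_+=\frac{1-e^{-2zP_+}}{2z},&\qquad&\hat E_i=E_ie^{-2zP_+},\\
&\hat P_-=P_-+zP_1^2+zP_2^2,&&\hat F_i=F_i+2zK_3P_i,
\end{aligned}
\end{equation}
and $\hat X=X$ for $X\in\{P_i,K_3,J_3\}$. Up to conventions, $\hat P_+$ and
$\hat E_i$ are the classical generators of \cite{Mud}. Each $\hat X$ is
congruent to $X$ modulo $z$, so these ten elements generate $U$
topologically. From (\ref{rel}) and $[K_3,e^{-2zP_+}]=e^{-2zP_+}-1$ we find
\begin{equation}\label{eig}
[K_3,\hat X]=w(X)\hat X=\partial\hat X .
\end{equation}
The solutions of $[K_3,Y]=\partial Y$ form a $\mathbb{C}$-subalgebra of
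$U$, and by (i) they are determined by their classes modulo $z$. The
undeformed Poincar\'e commutation rules hold for the $\hat X$ modulo $z$,
and therefore they hold exactly.

Finally, (\ref{FK}) and (\ref{eig}) show that both sides of
\begin{equation}\label{twcop}
\Delta(\hat X)=\F\,(1\otimes\hat X+\hat X\otimes1)\,\F^{-1}
\end{equation}
solve $[\Delta(K_3),Y]=\partial Y$. Since they agree modulo $z$, they are
equal by (i). Thus the coproduct (\ref{cop}) is the twist by $\F$ of the
primitive one on all ten classical generators.


\end{document}
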